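\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\dom}{dom}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Robin--Dirichlet Eigenvalue Inequality]
{A Short Proof of the Strict Inequality Between Nonlocal Robin and
Dirichlet Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy and Mitrea proved that, on a bounded Lipschitz domain, the $(j+1)$st
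eigenvalue of a nonlocal Robin Laplacian lies strictly below the $j$th Dirichlet
eigenvalue if the boundary form is nonpositive on plane waves. We give a simpler
proof, in which plane waves serve as test functions as well as trial functions.
Failure of the inequality produces one scalar equation in the frequency variable.
Evaluating it on a sphere, and then off that sphere, gives a contradiction.
No unique continuation theorem, normal derivative, or counting function enters
the argument.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\Om\subset\bbR^n$, $n\geq 2$, be a bounded Lipschitz domain with outward
unit normal $\nu$. A self-adjoint operator
$\Theta\colon H^{1/2}(\dOm)\to H^{-1/2}(\dOm)$ determines the nonlocal Robin
boundary condition
\begin{equation}\label{1.1}
\frac{\partial u}{\partial\nu}+\Theta(u|_\dOm)=0 \quad\text{on } \dOm.
\end{equation}
The choice $\Theta=0$ gives the Neumann condition, and multiplication operators
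give the classical Robin conditions. We write $\lambda_{\Theta,\Om,j}$,
$\lambda_{N,\Om,j}$, and $\lambda_{D,\Om,j}$, $j\in\bbN$, for the Robin, Neumann,
and Dirichlet eigenvalues of $-\Delta$, in nondecreasing order and repeated
according to multiplicity.

The comparison of these sequences goes back to P\'olya \cite{Po52}, who proved
$\lambda_{N,\Om,2}<\lambda_{D,\Om,1}$ in 1952. Payne \cite{Pa55} and Levine and
Weinberger \cite{LW86} obtained larger index shifts for convex domains; see
\cite{Ro26} for recent progress in the plane. In 1991, Friedlander \cite{Fr91}
used plane waves and the Dirichlet-to-Neumann map to show that
\begin{equation}\label{1.2}
\lambda_{N,\Om,j+1}\leq\lambda_{D,\Om,j},\quad j\in\bbN,
\end{equation}
on $C^1$-domains. In 2004, Filonov \cite{Fi04} found a variational proof, which
applies to much rougher domains and gives strict inequality. Gesztesy and Mitrea
\cite[Theorem 5.1]{GM09} carried his method over to \eqref{1.1}. They proved
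\begin{equation}\label{1.3}
\lambda_{\Theta,\Om,j+1}<\lambda_{D,\Om,j},\quad j\in\bbN,
\end{equation}
for a large class of operators $\Theta$ whose quadratic form is nonpositive on
the traces of the plane waves $e_\xi(x)=e^{ix\cdot\xi}$, $\xi\in\bbR^n$. This is
the theorem we reprove.

The shortest complete argument for \eqref{1.3} known to us is Filonov's, in the
abstract form given by Schmatzler \cite[Proposition 3.1\,(iii)]{Sc25} (see also
Safarov \cite{Sa08}). Put $\lambda=\lambda_{D,\Om,j}$, let $U$ be spanned by the
first $j$ Dirichlet eigenfunctions, and let $K$ be the Robin eigenspace at
$\lambda$. One shows that $U\cap K=\{0\}$ by unique continuation, selects
$e_\eta\notin U+K$ with $|\eta|^2=\lambda$, estimates the Rayleigh quotient on
$U+K+\bbC e_\eta$, and subtracts $\dim K$ from the resulting eigenvalue count.
Frank and Laptev \cite{FL10} (see also \cite{FHL24}) proposed a shortcut that
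uses only the trial space $U+\bbC e_\eta$ and omits unique continuation. Their
treatment of equality leaves one case open, as explained in Remark \ref{r4.4}.

Our proof dispenses with $K$, with the eigenvalue count, and with the unique
continuation theorem. Let $q$ be the form of the Robin Laplacian minus $\lambda$.
If \eqref{1.3} fails, there is a nonzero pair $(u,c)\in U\times\bbC$ such that
\begin{equation}\label{1.4}
(|\xi|^2-\lambda)\,\widehat u(\xi)+c\,q(e_\xi,e_\eta)=0,\quad \xi\in\bbR^n.
\end{equation}
For a suitable $\eta$, one value of $\xi$ on the sphere $|\xi|^2=\lambda$ gives
$c=0$. The values off the sphere then give $u=0$. In the Neumann case every
$\eta$ on the sphere is suitable, so even the selection step disappears.

Several ingredients are borrowed. The plane waves are Friedlander's, and
adjoining one of them to $U$ is Filonov's idea. A trial function orthogonal to
the lower eigenfunctions is a standard device, used in this context in
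\cite[Proposition 3.1\,(ii)]{Sc25}. That the plane waves of a given frequency
span an infinite-dimensional space is exploited in \cite{Fi04}, \cite{Sa08},
and \cite{AM12}. The passage from $(|\xi|^2-\lambda)\widehat u=0$ to $u=0$ is
the classical reason why $-\Delta$ has no eigenfunctions in $L^2(\bbR^n)$.
Our contribution is to choose $\eta$ by the condition that $q(e_\zeta,e_\eta)\neq0$
for some $\zeta$ on the sphere, so that the single equation \eqref{1.4} settles
the whole question of strictness.

Section \ref{s2} lists the textbook facts we use. Section \ref{s3} constructs
the Robin Laplacian, so that no result of \cite{GM09} has to be assumed.
Section \ref{s4} contains the proof of \eqref{1.3}.

\section{Sesquilinear Forms and Sobolev Spaces}\label{s2}

Scalar products and forms are antilinear in the first argument. Let $\cV$ be a
Hilbert space, densely and compactly embedded in an infinite-dimensional Hilbert
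space $\cH$. Let $a$ be a bounded symmetric form on $\cV$ such that
$a+\kappa(\cdot,\cdot)_\cH$ is $\cV$-coercive for some $\kappa>0$. Define $A$ by
declaring that $u\in\dom(A)$ and $Au=f\in\cH$ if and only if
\begin{equation}\label{2.1}
u\in\cV \quad\text{and}\quad a(v,u)=(v,f)_\cH \ \text{ for all } v\in\cV.
\end{equation}
By the representation theorems \cite[Sect.\ VI.2]{Ka80} and the spectral theorem,
$A$ is self-adjoint and $\dom(|A|^{1/2})=\cV$. Moreover, $A$ has an orthonormal
basis of eigenvectors $\phi_k$ with eigenvalues
$\mu_1\leq\mu_2\leq\cdots\to\infty$, and
\begin{equation}\label{2.2}
a(v,w)=\sum_{k\in\bbN}\mu_k\,(v,\phi_k)_\cH\,(\phi_k,w)_\cH,\quad v,w\in\cV.
\end{equation}

From now on, $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Om)$, where $\Om$ is
a bounded Lipschitz domain, and $\|u\|_{H^1}^2=\|\nabla u\|^2+\|u\|^2$. The
pairing of $H^{1/2}(\dOm)$ with its conjugate dual $H^{-1/2}(\dOm)$ is denoted by
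$\langle\cdot,\cdot\rangle_{1/2}$. The following facts can be found in
\cite[Chs.\ 3, 4]{Mc00}. The embeddings $H^1(\Om)\hookrightarrow L^2(\Om)$ and
$H^{1/2}(\dOm)\hookrightarrow L^2(\dOm)$ are compact. The trace
$\ga_D\colon H^1(\Om)\to H^{1/2}(\dOm)$ is bounded and onto, with kernel
$H^1_0(\Om)$; we write $\|\ga_D\|$ for its norm. If $u\in H^1(\Om)$ and
$\Delta u\in L^2(\Om)$, the weak normal derivative
$\widetilde\ga_N u\in H^{-1/2}(\dOm)$ is defined by
\begin{equation}\label{2.3}
\langle\ga_D v,\widetilde\ga_N u\rangle_{1/2}
=(\nabla v,\nabla u)+(v,\Delta u),\quad v\in H^1(\Om).
\end{equation}
It is needed only to state the boundary condition.

The Dirichlet Laplacian is the operator \eqref{2.1} for the form
$(\nabla v,\nabla u)$ on $H^1_0(\Om)$. Its eigenvalues are positive by
Poincar\'e's inequality.

\section{The Nonlocal Robin Laplacian}\label{s3}

\begin{hypothesis}\label{h3.1}
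Let $\Om\subset\bbR^n$, $n\geq2$, be a bounded Lipschitz domain. Let
$\Theta=\Theta_1+\Theta_2+\Theta_3$, where the $\Theta_k$ are bounded operators
from $H^{1/2}(\dOm)$ to $H^{-1/2}(\dOm)$, and assume that the form
$\langle f,\Theta g\rangle_{1/2}$ is symmetric. Assume also that\\
$(i)$ $\langle f,\Theta_1f\rangle_{1/2}\geq c_1\|f\|^2_{L^2(\dOm)}$ for some
$c_1\in\bbR$ and all $f\in H^{1/2}(\dOm)$;\\
$(ii)$ $\Theta_2$ is compact;\\
$(iii)$ $\|\Theta_3\|\leq\delta$, where $\delta\,\|\ga_D\|^2<1$.
\end{hypothesis}

This covers \cite[Hypothesis 4.1]{GM09}, where the form of $\Theta_1$ is in
addition required to be closed. It also covers the smallness condition
$\delta\,\|\ga_D\|^2\leq1/6$ used in the proof of \cite[Lemma 4.4]{GM09}.
We introduce the bounded symmetric form
\begin{equation}\label{3.1}
a_\Theta(v,u)=(\nabla v,\nabla u)+\langle\ga_D v,\Theta\ga_D u\rangle_{1/2},
\quad u,v\in H^1(\Om).
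\end{equation}
The next lemma combines Lemma 4.4 and Theorem 4.5 of \cite{GM09}. Its proof
applies the usual Ehrling-type compactness argument, used there for $\Theta_2$,
to the whole form at once.

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h3.1}. Then $a_\Theta+\kappa(\cdot,\cdot)$ is
$H^1(\Om)$-coercive for some $\kappa>0$. The operator associated with $a_\Theta$
is $-\Delta_{\Theta,\Om}=-\Delta$ on
\begin{equation}\label{3.2}
\dom(-\Delta_{\Theta,\Om})=\big\{u\in H^1(\Om)\,\big|\,\Delta u\in L^2(\Om),\
(\widetilde\ga_N+\Theta\ga_D)u=0\big\}.
\end{equation}
It is self-adjoint and bounded from below, and has purely discrete spectrum.
\end{lemma}

\begin{proof}
If coercivity fails for every $\kappa$, there are $u_m$ with $\|u_m\|_{H^1}=1$ and
\[
a_\Theta(u_m,u_m)+m\|u_m\|^2<1/m,\quad m\in\bbN.
\]
Since $a_\Theta$ is bounded, $\|u_m\|\to0$. Hence $\|\nabla u_m\|\to1$, and
$u_m\to0$ weakly in $H^1(\Om)$. Thus $f_m=\ga_Du_m\to0$ weakly in
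$H^{1/2}(\dOm)$. By compactness, $\|f_m\|_{L^2(\dOm)}\to0$ and
$\langle f_m,\Theta_2f_m\rangle_{1/2}\to0$. Therefore
$\liminf_m a_\Theta(u_m,u_m)\geq1-\delta\|\ga_D\|^2>0$, a contradiction.

Section \ref{s2} now applies, and only \eqref{3.2} remains to be checked. Taking
$v\in C_0^\infty(\Om)$ in \eqref{2.1} forces $f=-\Delta u$. For $u\in H^1(\Om)$
with $\Delta u\in L^2(\Om)$, definition \eqref{2.3} gives
\[
a_\Theta(v,u)-(v,-\Delta u)
=\langle\ga_Dv,(\widetilde\ga_N+\Theta\ga_D)u\rangle_{1/2},\quad v\in H^1(\Om).
\]
As $\ga_D$ is onto, this vanishes for all $v$ if and only if
$(\widetilde\ga_N+\Theta\ga_D)u=0$.
\end{proof}

\section{Eigenvalue Inequalities}\label{s4}

\begin{theorem}[{\cite[Theorem 5.1]{GM09}}]\label{t4.1}
Assume Hypothesis \ref{h3.1} and suppose that
\begin{equation}\label{4.1}
\langle\ga_De_\eta,\Theta\ga_De_\eta\rangle_{1/2}\leq0
\quad\text{for all }\eta\in\bbR^n.
\end{equation}
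Then $\lambda_{\Theta,\Om,j+1}<\lambda_{D,\Om,j}$ for all $j\in\bbN$.
\end{theorem}

\begin{proof}
Fix $j$ and set $\lambda=\lambda_{D,\Om,j}>0$,
$S=\{\xi\in\bbR^n\,|\,|\xi|^2=\lambda\}$, and $q=a_\Theta-\lambda(\cdot,\cdot)$.
Let $\phi_k$ be an orthonormal basis of Robin eigenfunctions, with eigenvalues
$\mu_k=\lambda_{\Theta,\Om,k}$. By \eqref{2.2},
\begin{equation}\label{4.2}
q(v,w)=\sum_{k\in\bbN}(\mu_k-\lambda)(v,\phi_k)(\phi_k,w),\quad v,w\in H^1(\Om).
\end{equation}
For $u\in H^1_0(\Om)$, let $\widehat u(\xi)=(e_\xi,u)$ be the Fourier transform
of its extension by zero. Since $\ga_Du=0$, an integration by parts gives
\begin{equation}\label{4.3}
q(e_\xi,u)=(|\xi|^2-\lambda)\,\widehat u(\xi),\quad \xi\in\bbR^n.
\end{equation}

\emph{Step 1.} There are $\eta,\zeta\in S$ with $q(e_\zeta,e_\eta)\neq0$.
Indeed, $\partial_1e_\xi=i\xi_1e_\xi$, and $\xi_1$ takes infinitely many values
on $S$ because $n\geq2$. So the $e_\xi$, $\xi\in S$, span an infinite-dimensional
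space. This space contains an $f\neq0$ orthogonal to the finitely many $\phi_k$
with $\mu_k\leq\lambda$. Then $q(f,f)>0$ by \eqref{4.2}, and expanding $f$
yields the pair.

\emph{Step 2.} Suppose that $\mu_{j+1}\geq\lambda$. Let $U\subset H^1_0(\Om)$ be
spanned by the first $j$ Dirichlet eigenfunctions. As $\dim(U\times\bbC)=j+1$,
there is a nonzero pair $(u,c)\in U\times\bbC$ such that $w=u+ce_\eta$ is
orthogonal to $\phi_1,\dots,\phi_j$. We have $q(e_\eta,u)=0$ by \eqref{4.3}, and
$|\nabla e_\eta|^2=\lambda|e_\eta|^2$. Hence
\[
\sum_{k>j}(\mu_k-\lambda)|(\phi_k,w)|^2=q(w,w)
=\big(\|\nabla u\|^2-\lambda\|u\|^2\big)
+|c|^2\langle\ga_De_\eta,\Theta\ga_De_\eta\rangle_{1/2}\leq0.
\]
No term on the left is negative, so $(\mu_k-\lambda)(\phi_k,w)=0$ for all
$k\in\bbN$. By \eqref{4.2}, $q(e_\xi,w)=0$ for every $\xi$, that is,
\begin{equation}\label{4.4}
(|\xi|^2-\lambda)\,\widehat u(\xi)+c\,q(e_\xi,e_\eta)=0,\quad\xi\in\bbR^n.
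\end{equation}
Taking $\xi=\zeta$ gives $c=0$. Then $\widehat u=0$ off the null set $S$, so
$u=0$. This contradicts $(u,c)\neq(0,0)$.
\end{proof}

The two special cases recorded in \cite[Corollary 5.4]{GM09} follow.

\begin{corollary}\label{c4.2}
Let $\Om\subset\bbR^n$, $n\geq2$, be a bounded Lipschitz domain. Then
\eqref{1.3} holds in each of the following cases:\\
$(i)$ $\Theta$ satisfies Hypothesis \ref{h3.1} and $\Theta\leq0$;\\
$(ii)$ $\Theta$ is the operator $M_\theta$ of multiplication by a real
$\theta\in L^p(\dOm)$ with $\int_\dOm\theta\leq0$, where $p=n-1$ if $n\geq3$,
and $p>1$ if $n=2$.
\end{corollary}

\begin{proof}
Case $(i)$ is immediate. In case $(ii)$ we may take $p<\infty$. The Sobolev
embedding $H^{1/2}(\dOm)\hookrightarrow L^{2p/(p-1)}(\dOm)$ and H\"older's
inequality give $\|M_\theta\|\leq C\|\theta\|_{L^p(\dOm)}$. Splitting $\theta$
into a bounded part and a part of small $L^p$-norm verifies
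Hypothesis \ref{h3.1} with $\Theta_2=0$. Since $|e_\eta|=1$, the left-hand side
of \eqref{4.1} equals $\int_\dOm\theta$.
\end{proof}

\begin{remark}\label{r4.3}
It is noted in \cite[Remark 5.5]{GM09} that Filonov's method does not reveal
which $\eta$ to use, because the choice depends on unknown eigenfunctions.
Step 2 works for any $\eta\in S$ that satisfies the inequality in \eqref{4.1}
and has $q(e_\zeta,e_\eta)\neq0$ for some $\zeta\in S$. These conditions involve
no eigenfunctions. For $\Theta=0$ and $\eta,\zeta\in S$, one has
\[
q(e_\zeta,e_\eta)=-\tfrac12|\zeta-\eta|^2\int_\Om d^nx\,e^{ix\cdot(\eta-\zeta)},
\]
which is nonzero whenever $\zeta\neq\eta$ is close to $\eta$. This formula
replaces Step 1. Together with Step 2, it proves Filonov's theorem in its
original generality, namely for $\Om$ of finite measure with
$H^1(\Om)\hookrightarrow L^2(\Om)$ compact.
\end{remark}

\begin{remark}\label{r4.4}
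In \cite[Sect.\ 2.2]{FL10} and \cite[Sect.\ 2]{FHL24} (we refer to the arXiv
versions), strictness is deduced from the following assertion: if the largest
Rayleigh quotient on a $(j+1)$-dimensional space equals $\mu_{j+1}$, then that
space lies in the span $\mathcal N$ of the eigenvectors with eigenvalues at most
$\mu_{j+1}$. In general, the space need only contain one eigenvector for
$\mu_{j+1}$. For example, take $A=\operatorname{diag}(0,1,2)$, $j=1$,
$u=(0,1,0)$, and $e=(1,0,1)$. The Rayleigh quotient is identically $\mu_2=1$ on
$\bbC u+\bbC e$, although $e\notin\bbC u+\mathcal N$. Choosing the additional
trial function outside $U+\mathcal N$ therefore does not exclude an eigenvector
inside $U$. In the present Euclidean setting, \eqref{4.4} excludes it.
\end{remark}

\end{document}
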